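\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\RG}{R\Gamma}

\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}

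\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title{Kurihara numbers and Selmer groups of CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For elliptic curves with large Galois image, the structure of the $p$-primary Selmer group can be read off from Kurihara's weighted sums of modular symbols. We solve the corresponding problem for curves with complex multiplication, at every odd prime of good reduction. The usual Kurihara numbers of such a curve all vanish as soon as its rank is at least two. We show that after division by a suitable power of $p$ they determine the Selmer group up to isomorphism, in every rank.
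\end{abstract}

\maketitle

\section{Setup}

\subsection{Introduction}

Let $E/\QQ$ be an elliptic curve and $p$ an odd prime. The Birch--Swinnerton-Dyer conjecture predicts the rank of $E$ and the order of its Tate--Shafarevich group, but not the structure of that group. Kurihara \cite{kurihara} discovered that the whole structure of $\Sel_{p^\infty}(E/\QQ)$ should be visible in certain weighted sums $\delta_n$ of modular symbols, indexed by squarefree integers $n$. Under hypotheses which include surjectivity of the mod $p$ representation, he conjectured that some $\delta_n$ is a $p$-adic unit.

For curves with large Galois image this is now well understood. The conjecture was related to the Iwasawa main conjecture in \cite{kks, sakamoto}. Kim \cite{kim} showed that the valuations of the $\delta_n$ determine the Selmer group, provided that the $\delta_n$ do not all vanish; for non-vanishing results see also \cite{bcgs}. These works use the Kolyvagin system attached to Kato's Euler system. The theory of such systems \cite{mazurrubin} needs a Galois element acting on $T_pE$ as a nontrivial unipotent matrix, and a curve with complex multiplication has no such element, for any $p$. One can instead apply Kolyvagin's method to elliptic units, as in \cite{rubin91, ohshita}, but this involves ray class fields of the CM field rather than modular symbols. To our knowledge, whether Kurihara's sums determine the Selmer group of a CM curve has remained open.

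In this paper, we answer this question for all CM curves over $\QQ$ and all odd primes of good reduction, ordinary or supersingular. With the usual definition the answer is no: $\delta_n$ is zero whenever $n$ has at least two prime factors, and every $\delta_n$ is zero if the rank is at least two (Theorem \ref{thm:vanishing}). The cause is that each prime factor of $n$ contributes a power of $p$ to $\delta_n$. If the primes are taken very close to $1$ $p$-adically, these powers can be divided out. We show that the quotients generate higher Fitting ideals of the dual Selmer group (Theorem \ref{thm:main}), and so determine it up to isomorphism (Corollary \ref{cor:structure}). In particular one of them is always a unit, which is the CM form of Kurihara's conjecture. We assume nothing about the rank, the Tate--Shafarevich group, $p$-adic heights or cyclotomic $\mu$-invariants, and $p$ may be anomalous.

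The proof has two steps. We first express the Mazur--Tate elements of $E$ through elliptic units, and use the main conjecture of Rubin and Johnson-Leung--Kings \cite{rubin91, jlk} to identify them with determinants of Selmer complexes (Theorem \ref{thm:det}). We then expand these determinants directly. The use of determinants of complexes to study higher Fitting ideals follows Burns and Sano \cite{burnssano}.

\subsection{Notation}

Throughout, $E/\QQ$ has conductor $N$ and complex multiplication by an order in an imaginary quadratic field $K$, and $p \nmid 2N$. Thus $p$ is unramified in $K$ and prime to $\#\calO_K^\times$. The conductor of the order is prime to $p$, so after an isogeny of degree prime to $p$ we may assume that the order is $\calO_K$. We write $\psi$ for the Gr\"ossencharacter of $E$, $\ff$ for its conductor, $f = \sum a_m q^m$ for the newform of $E$, $\omega$ for a N\'eron differential and $\Omega$ for its real period.

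Put $T = T_pE$. By Lubin--Tate theory, $\Gal(\overline{K}/K)$ acts on $T$ through the whole of $(\calO_K \otimes \Zp)^\times$. It follows that $E[p]$ is an absolutely irreducible representation of $\Gal(\overline{\QQ}/\QQ)$. At a prime $v \mid N$ some element of inertia acts as a nontrivial element of $\calO_K^\times$. Hence $H^0(\QQ_v, E[p]) = 0$, and by local duality all the cohomology of $E[p]$ over $\QQ_v$ vanishes. These primes therefore impose no local conditions.

Let $X$ be the Pontryagin dual of $\Sel_{p^\infty}(E/\QQ)$, and put
\[ \rho = \operatorname{rank}_{\Zp} X, \qquad r = \dim_{\FF_p} \Sel_p(E/\QQ) = \dim_{\FF_p} X/pX. \]
Write
\begin{equation}\label{eq:X}
 X \cong \bigoplus_{i=1}^r \Zp/d_i\Zp, \qquad \infty \ge v_p(d_1) \ge \dots \ge v_p(d_r) \ge 1.
\end{equation}
Then $\Fitt_\nu(X)$ is generated by $\prod_{i > \nu} d_i$. Since the Cassels pairing is alternating \cite{cassels}, each finite value occurs an even number of times among the $v_p(d_i)$. In particular $r \equiv \rho \bmod 2$.

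The letter $n$ always denotes a squarefree product of primes $\ell \nmid N$ with $\ell \equiv 1 \bmod p$, and $\nu(n)$ is the number of its prime factors. Let $F_n$ be the maximal $p$-extension of $\QQ$ in $\QQ(\mu_n)$, let $G_n = \Gal(F_n/\QQ) = \prod_{\ell \mid n} G_\ell$, and let $R_n = \Zp[G_n]$. The image in $G_n$ of $a \in (\ZZ/n)^\times$ is $\sigma_a$. Galois groups act on group rings through the inverse of the tautological character, so that Shapiro's isomorphism is equivariant. A subscript on an $L$-function indicates that the Euler factors at the primes dividing it are omitted.

\subsection{Kurihara numbers}

For $x \in \QQ$ let
\[ [x] = \frac{1}{\Omega} \operatorname{Re} \left( 2\pi i \int_{i\infty}^x f(z)\, dz \right). \]
These rational numbers are $p$-integral, because $E[p]$ is irreducible and $p$ does not divide the Manin constant \cite{mazur78}. Fix a primitive root modulo each prime $\ell$, and let $\log_\ell$ be the discrete logarithm to that base. If every $\ell \mid n$ is $1$ modulo $p^M$, then
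\[ \delta_n = \sum_{a \in (\ZZ/n)^\times} \left[\frac an\right] \prod_{\ell \mid n} \log_\ell(a) \]
is well defined in $\ZZ/p^M$. We put $\delta_1 = [0] = L(E,1)/\Omega \in \Zp$.

\begin{definition}
Suppose that $a_\ell \equiv 2 \bmod p$ for every $\ell \mid n$, and let $I_n \subset \Zp$ be the ideal generated by the numbers $\ell - 1$ and $a_\ell - 2$ for $\ell \mid n$. The \emph{Kurihara number} of $n$ is the class of $\delta_n$ in $\Zp/I_n$.
\end{definition}

\begin{definition}\label{def:divided}
For $k \ge 1$ and $\nu \ge 0$, let $\calN(k, \nu)$ be the set of $n$ with $\nu(n) = \nu$ whose prime factors satisfy
\[ \ell \equiv 1 \bmod p^{k(\nu+1)}, \qquad a_\ell \equiv 2 \bmod p^{2k}. \]
For such $n$ the class $\delta_n \in \ZZ/p^{k(\nu+1)}$ is divisible by $p^{k\nu}$, as we shall see in Proposition \ref{prop:expansion}. The \emph{divided Kurihara number} of $n$ is
\[ \delta_n^{(k)} = p^{-k\nu}\delta_n \in \ZZ/p^k. \]
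We write $\fd_\nu(k)$ for the ideal of $\ZZ/p^k$ generated by the $\delta_n^{(k)}$ with $n \in \calN(k,\nu)$.
\end{definition}

The next lemma is the source of the difference between CM and non-CM curves.

\begin{lemma}\label{lem:frob}
Let $\ell \nmid N$ be a prime with $\ell \equiv 1$ and $a_\ell \equiv 2 \bmod p^j$, where $j \ge 1$. Then a Frobenius element at $\ell$ acts trivially on $T/p^{\lceil j/2 \rceil}T$.
\end{lemma}

\begin{proof}
As $a_\ell \ne 0$, the prime $\ell$ splits in $K$, and Frobenius acts as an element $1 + x$ of $\calO_K$ of trace $a_\ell$ and norm $\ell$. Then $x^2 = (a_\ell - 2)x - (\ell + 1 - a_\ell)$ lies in $p^j\calO_K$. The lemma follows since $p$ is unramified in $K$.
\end{proof}

\section{Mazur--Tate elements as determinants}

\subsection{Elliptic units}

Fix a prime $\fp$ of $K$ above $p$, and let $\calO$ be the completion of $\calO_K$ at $\fp$. Put $\calT = \Hom_{\Zp}(T_\fp E, \Zp(1))$. This is free of rank one over $\calO$, and $\Ind_K^\QQ \calT \cong T \otimes_{\Zp} \calO$. Let $\Gamma$ be the Galois group of the $\Zp^2$-extension of $K$, and set
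\[ \Lambda_n = \calO[G_n][[\Gamma]], \qquad \bC_n = \RG\big(\calO_K[1/Npn],\ \calT \otimes_{\calO} \Lambda_n\big). \]
The module $\calT/p$ has no Galois invariants. So by the global Euler characteristic formula we can write
\begin{equation}\label{eq:Cn}
 \bC_n \simeq \big[\Lambda_n^{s+1} \longrightarrow \Lambda_n^{s}\big] \qquad \text{(degrees $1$ and $2$)}
\end{equation}
for some $s$. We regard $H^1(\bC_n)$ as a submodule of $\Lambda_n^{s+1}$.

For a proper ideal $\fa$ prime to $6pn\ff$, let ${}_\fa\theta$ be the canonical function on $E$ with divisor $N(\fa)(0) - E[\fa]$. Its values at primitive division points give the norm-compatible elliptic units in the fields $K(n\ff p^j)$; see \cite[\S\S 15.4--15.6]{kato}. We twist their Kummer classes by a basis of $\calT(-1)$, corestrict, and divide by $N(\fa) - \psi(\fa)\sigma_\fa$. We choose $\fa$ with $\bar\psi(\fa) \not\equiv 1 \bmod \fp$, so that this factor is a unit of $\Lambda_n$. The result is a class
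\[ \bz_n \in H^1(\bC_n). \]
Let $z_n \in H^1(F_n, T) \otimes \calO$ be its image under $\Gamma \to 1$. We need the following known results.

\begin{theorem}\label{thm:known}\
\begin{enumerate}
 \item[(a)] The image of $\bz_n$ under $G_n \to 1$ is $\prod_{\fl \mid n}(1 - c_\fl \sigma_\fl^{-1}) \cdot \bz_1$, where $c_\fl \in \calO^\times$ and $\sigma_\fl \in \Gamma$ is the Frobenius element at the prime $\fl$ of $K$.
 \item[(b)] There is $c \in \calO^\times$ such that, for every character $\chi$ of $G_n$,
 \[ \sum_{\sigma \in G_n} \chi(\sigma) \exp^*(\sigma z_n) = c\, \frac{L_{np}(E, \chi, 1)}{\Omega}\, \omega. \]
 \item[(c)] Let $\chi$ be a character of $G_n$, and put $\Lambda_\chi = \calO[\chi][[\Gamma]]$ and $\bC_\chi = \bC_n \otimes^{\mathbf L} \Lambda_\chi$. Then $H^2(\bC_\chi)$ and $H^1(\bC_\chi)/\Lambda_\chi \chi(\bz_n)$ are torsion $\Lambda_\chi$-modules with the same characteristic ideal.
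\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is the norm relation for elliptic units \cite[II.2.5]{deshalit}. Part (b) is the explicit reciprocity law \cite[Proposition 15.9]{kato}. Here we use that $\Omega$ generates the period lattice over $\calO_K \otimes \ZZ_{(p)}$, since $p$ is odd and unramified in $K$.

Part (c) is the main conjecture in the form \cite[Theorem 5.2]{jlk}, twisted by a character of $\Gamma$. This form holds for all primes and for characters of any order. If $\chi$ is imprimitive, the extra primes multiply both characteristic ideals by the same Euler factors.
\end{proof}

\subsection{The equivariant main conjecture}

To pass from characters of $G_n$ to the group ring, we must know that the elliptic units are not divisible by $p$. We use the method of Sinnott \cite{sinnott}, which was applied to elliptic units at split primes by Gillard \cite{gillard} and Schneps \cite{schneps}. We give the proof because we need inert primes as well.

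\begin{lemma}\label{lem:mu}
The class $\bz_1$ does not lie in $pH^1(\bC_1)$.
\end{lemma}

\begin{proof}
The tower $K(E[\fp^\infty])$ has Galois group $\calO^\times = \Delta \times (1 + p\calO)$ over $K$, where $\Delta$ is the group of roots of unity in $\calO$. Its completion at $\fp$ is the Lubin--Tate tower of the formal group $\widehat{E}$. Let $e$ be the norm to this tower of the system of elliptic units of conductors $\ff\fp^j$. Up to inversion, the Coleman power series of $e$ is the expansion at the origin of
\[ g(Q) = \prod_{P \in \Sigma} {}_\fa\theta(Q + P), \]
where $\Sigma$ is the orbit of a primitive $\ff$-division point under $\Gal(K(\ff)/K)$; see \cite[II.4.9]{deshalit}.

Suppose that $p$ divides $\bz_1$. Let $\Lambda' = \calO[[1 + p\calO]]$, a quotient of $\Lambda_1$. The image of $\bz_1$ in $H^1(\bC_1 \otimes^{\mathbf L} \Lambda')$ is the class of the $\psi$-component of $e$ for the action of $\Delta$, multiplied by a unit and, if $p$ splits, by an Euler factor at $\bar\fp$. This Euler factor is nonzero modulo $p$. By \eqref{eq:Cn}, the module $H^1(\bC_1 \otimes^{\mathbf L} \Lambda')/p$ is torsion-free over $\Lambda'/p$. So the $\psi$-component of $e$ is divisible by $p$.

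Let $\tilde{E}/\overline{\FF}_p$ be the reduction of $E$ at $\fp$, and let $h$ be the reduction of the function $(d\log g)/\omega$. An element $\eta \in \Delta$ acts on logarithmic derivatives of Coleman series by $h(t) \mapsto \eta\, h([\eta]t)$. The divisibility above therefore gives
\begin{equation}\label{eq:sinnott}
 \sum_{\eta \in \Delta} h([\eta]t) = 0 \quad \text{in } \overline{\FF}_p[[t]].
\end{equation}

Let $Z \subset \tilde{E}^\Delta$ be the Zariski closure of the formal subgroup $t \mapsto ([\eta]t)_\eta$. It is an abelian subvariety. If $p_\eta : Z \to \tilde{E}$ are the projections, then \eqref{eq:sinnott} says that $\sum_\eta h \circ p_\eta = 0$ on $Z$. The polar divisor of $h \circ p_\eta$ is made up of translates of the reduced identity component $Z_\eta$ of $\ker p_\eta$.

If $Z_\eta = Z_1$, then $p_\eta = \alpha p_1$ for some $\alpha \in \End(\tilde{E}) \otimes \QQ$. This $\alpha$ acts on the formal group as $[\eta]$, so it commutes with $K$ and hence lies in $K$. Thus $\eta \in \calO_K^\times$. It follows that the terms with $\eta \notin \calO_K^\times$ cannot cancel a pole of the remaining terms, and so $\sum_{\eta \in \calO_K^\times} h \circ [\eta]$ has no pole on $\tilde{E}$.

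However, the sets $\eta^{-1}\Sigma$ for $\eta \in \calO_K^\times$ are disjoint, because $\calO_K^\times$ injects into $(\calO_K/\ff)^\times$ with quotient $\Gal(K(\ff)/K)$. Points of order prime to $p$ stay distinct on $\tilde{E}$. So for $P \in \Sigma$ and $0 \ne Q \in E[\fa]$, only the term $\eta = 1$ is singular at $Q - P$, and it has a simple pole there. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:emc}
Let $\mathbf{b} \in \Lambda_n^{s+1}$ be the vector of signed maximal minors of the matrix in \eqref{eq:Cn}. Then $\bz_n = u\mathbf{b}$ for some $u \in \Lambda_n^\times$.
\end{proposition}

\begin{proof}
We argue as in \cite{jlk}. Each $\Lambda_\chi$ is a unique factorization domain. If $\gamma$ is the greatest common divisor of the entries of $\chi(\mathbf{b})$, then $\cha H^2(\bC_\chi) = (\gamma)$, and $H^1(\bC_\chi)$ is generated by $\chi(\mathbf{b})/\gamma$. So Theorem \ref{thm:known}(c) says that $\chi(\bz_n) = u_\chi \chi(\mathbf{b})$ with $u_\chi \in \Lambda_\chi^\times$. The $u_\chi$ define an element $u \in \Lambda_n[1/p]$ with $\bz_n = u\mathbf{b}$.

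Each $\sigma_\fl$ has infinite order in $\Gamma$. Hence $H^1(\bC_n \otimes^{\mathbf L} \Lambda_1) = H^1(\bC_1)$, and the factors in Theorem \ref{thm:known}(a) are nonzero in the domain $\Lambda_1/p$. By Lemma \ref{lem:mu}, some entry of $\bz_n$ has nonzero image in $\Lambda_1/p$. The same then holds for the corresponding entry $b$ of $\mathbf{b}$.

The ring $\Lambda_n/p$ has a finite filtration with graded pieces $\Lambda_1/p$, so $b$ is not a zero-divisor in it. Since $ub \in \Lambda_n$, this forces $u \in \Lambda_n$. Finally $\Lambda_n$ is local and $u$ maps to a unit of $\Lambda_1$, so $u$ is a unit.
\end{proof}

\subsection{Selmer complexes}

Put $T_n = T \otimes R_n$ and $C(n) = \RG(\ZZ[1/Npn], T_n)$. By Shapiro's lemma, $C(n) \otimes \calO$ is the base change of $\bC_n$ along $\Gamma \to 1$. We write $(-)^*$ for $R\Hom_{\Zp}(-, \Zp)$, with the contragredient action of $G_n$.

Let $\calE_n$ be the $p$-adic completion of $E(F_n \otimes \Qp)$. Reduction modulo $p$ gives an exact sequence
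\begin{equation}\label{eq:red}
 0 \longrightarrow \widehat{\calE}_n \longrightarrow \calE_n \longrightarrow \tilde{\calE}_n \longrightarrow 0.
\end{equation}
The logarithm identifies $\widehat{\calE}_n$ with $p\calO_{F_n} \otimes \Zp$. As $n$ is squarefree, $\widehat{\calE}_n$ is thus free over $R_n$, with basis the point $x_n$ defined by
\[ \log_\omega x_n = p \Tr_{\QQ(\mu_n)/F_n}\big(e^{2\pi i/n}\big). \]
The finite module $\tilde{\calE}_n$ is zero if $p$ is supersingular. Otherwise it is $R_n/(\alpha - \sigma_p)$, where $\alpha$ is the unit root of Frobenius. In both cases its Pontryagin dual is $R_n/(e_p)$, where
\[ e_p = p - a_p\sigma_p^{-1} + \sigma_p^{-2}. \]
By the Hasse bound, $e_p$ is not a zero-divisor.

\begin{definition}
The Kummer map and local Tate duality give a morphism $\RG(\Qp, T_n) \to \calE_n^*[-1]$. We let $S(n)$ be the mapping fibre of the resulting morphism $C(n) \to \calE_n^*[-1]$.
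\end{definition}

Thus $S(n)$ imposes the usual Selmer condition at $p$, and no condition at the primes dividing $n$. We call a complex over $R_n$ \emph{square} if it is quasi-isomorphic to a complex $[R_n^s \to R_n^s]$ in degrees $1$ and $2$. The determinant of this matrix generates the Fitting ideal of $H^2$. So it is well defined up to a unit, and we call it the determinant of the complex.

\begin{lemma}\label{lem:selmer}\
\begin{enumerate}
 \item[(a)] We have $H^1(S(1)/p^e) = \Sel_{p^e}(E/\QQ)$ for $e \ge 1$, $H^2(S(1)) = X$ and $H^3(S(1)) = 0$.
 \item[(b)] There is an exact triangle
 \[ S(1) \longrightarrow S(n) \otimes^{\mathbf L}_{R_n} \Zp \longrightarrow \bigoplus_{\ell \mid n} \RG_{/\mathrm{ur}}(\QQ_\ell, T), \]
 where $\RG_{/\mathrm{ur}}$ is the quotient by the unramified cochains. Modulo $p$, the connecting map $H^1_{/\mathrm{ur}}(\QQ_\ell, E[p]) \to X/p$ is, up to sign, dual to the localization map $\Sel_p(E/\QQ) \to H^1_{\mathrm{ur}}(\QQ_\ell, E[p])$.
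 \item[(c)] The complex $S(n)$ is square.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:red}, the $G_n$-module $\calE_n$ has projective dimension at most one, so it is cohomologically trivial. Hence $\calE_n^* \otimes^{\mathbf L}_{R_n} \Zp = \calE_1^*$. Parts (a) and (b) are now Poitou--Tate duality together with the triangle for a change of local conditions; see \cite[Chapters 6--7]{nekovar}. Note that $H^3(S(1))$ is dual to $E(\QQ)[p^\infty] = 0$.

Both $C(n)$ and $\calE_n^*[-1]$ are represented by finite free modules in degrees $1$ and $2$, with Euler characteristic $-1$. So $S(n)$ is represented by finite free modules in degrees $1$ to $3$, with Euler characteristic $0$. By (a), (b) and Nakayama's lemma, $H^3(S(n)) = 0$. This proves (c).
\end{proof}

\subsection{The Mazur--Tate element}

Let $\theta_n = \sum_{a \in (\ZZ/n)^\times} [a/n]\sigma_a \in R_n$. If $\chi$ is a character of $G_n$ of conductor $m$, with Gauss sum $\tau(\chi)$, then by \cite[\S 1]{mazurtate} we have
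\begin{equation}\label{eq:MT}
 \chi(\theta_n) = \tau(\chi)\frac{L(E, \bar\chi, 1)}{\Omega} \prod_{\ell \mid n/m} \big(a_\ell - \chi(\ell) - \bar\chi(\ell)\big).
\end{equation}
The last factors are not quite Euler factors, so we modify $\theta_n$ slightly. Let $N_\ell \in R_n$ be the sum of the elements of $G_\ell$, and put $N'_\ell = \frac{\ell - 1}{\#G_\ell}N_\ell \in R_n$. We view $\sigma_\ell \in G_{n/\ell}$ and $\theta_m \in R_m$ as elements of $R_n$, using $G_n = \prod G_\ell$.

\begin{definition}\label{def:Theta}
We put $\displaystyle \Theta_n = \sum_{m \mid n} \theta_m \prod_{\ell \mid n/m} (-N'_\ell\sigma_\ell)$.
\end{definition}

\begin{theorem}\label{thm:det}
The determinant of $S(n)$ is $\Theta_n$, up to a unit of $R_n$.
\end{theorem}

\begin{proof}
It suffices to prove this after extending scalars to $\calO$. Let $\chi$ have conductor $m$. By Definition \ref{def:Theta}, $\chi(\Theta_n)$ is given by \eqref{eq:MT} with each factor in the product replaced by $a_\ell - \ell\chi(\ell) - \bar\chi(\ell)$. The imprimitive Gauss sum $\tau_n(\chi) = \sum_{a \in (\ZZ/n)^\times} \chi(a)e^{2\pi i a/n}$ equals $\tau(\chi)\prod_{\ell \mid n/m}(-\chi(\ell))$. Therefore
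\begin{equation}\label{eq:Theta}
 \chi(\Theta_n) = \chi(w)\, \tau_n(\chi) \frac{L_n(E, \bar\chi, 1)}{\Omega}, \qquad w = \prod_{\ell \mid n}(1 + N'_\ell) \in R_n^\times.
\end{equation}

Let $S'(n)$ be the mapping fibre of the composite $C(n) \to \widehat{\calE}_n^*[-1] \cong R_n[-1]$, where the last isomorphism is defined by $x_n$. On $H^1$ this composite is
\[ \lambda(z) = \sum_{\sigma \in G_n} \langle \sigma x_n, z\rangle\, \sigma, \]
where $\langle\ ,\ \rangle$ is the sum of the local Tate pairings above $p$. Expressing these pairings through $\log_\omega$ and $\exp^*$, and using Theorem \ref{thm:known}(b), we find
\[ \chi(\lambda(z_n)) = p\,\tau_n(\chi) \cdot c\, \frac{L_{np}(E, \bar\chi, 1)}{\Omega} = c\, \chi(e_p)\, \tau_n(\chi)\frac{L_n(E, \bar\chi, 1)}{\Omega}. \]
By \eqref{eq:Theta}, $\lambda(z_n)$ is a unit multiple of $e_p\Theta_n$.

Now represent $C(n)$ by the base change of \eqref{eq:Cn}. The morphism to $R_n[-1]$ is then a row vector, and $S'(n)$ is represented by the matrix of $C(n)$ with this row adjoined. Expanding along this row and applying Proposition \ref{prop:emc}, we see that $\det S'(n)$ is a unit multiple of $\lambda(z_n)$.

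On the other hand, \eqref{eq:red} gives an exact triangle
\[ S(n) \longrightarrow S'(n) \longrightarrow R_n/(e_p)[-2] \]
of square complexes. So $\det S'(n) = e_p \det S(n)$ up to a unit. Cancelling $e_p$ gives the theorem.
\end{proof}

\section{The structure of the Selmer group}

We fix a model $[\Zp^r \to \Zp^r]$ of $S(1)$ with differential $\diag(d_1, \dots, d_r)$, as in \eqref{eq:X}. This gives \emph{two} bases of $\Sel_p(E/\QQ)$. The first, $c_1, \dots, c_r$, is the standard basis of $H^1(S(1)/p)$. The second, $c'_1, \dots, c'_r$, is dual to the standard basis of $H^2(S(1)/p) = X/p$. For $e \ge 1$, let
\[ V_e = p^{e-1}\big(\Sel_{p^\infty}(E/\QQ)[p^e]\big) \subset \Sel_p(E/\QQ), \qquad V_\infty = \bigcap_e V_e. \]
By Lemma \ref{lem:selmer}(a), for $1 \le e \le \infty$ both of the sets
\begin{equation}\label{eq:flag}
 \{c_i : v_p(d_i) \ge e\} \qquad\text{and}\qquad \{c'_i : v_p(d_i) \ge e\}
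\end{equation}
are bases of $V_e$.

We write $(\ ,\ )$ for the Weil pairing on $E[p]$, with values in $\FF_p$ after a choice of root of unity. If a Frobenius element $\varphi_\ell$ acts trivially on $E[p]$, then every $c \in \Sel_p(E/\QQ)$ has a well-defined value $c(\varphi_\ell) \in E[p]$.

\begin{proposition}\label{prop:expansion}
Let $\nu = \nu(n)$, and let $k, M \ge 1$ with $M \le k(\nu + 1)$. Suppose that each $\ell \mid n$ satisfies $\ell \equiv 1 \bmod p^M$, and that $\varphi_\ell$ acts on $T$ as $1 + p^kA_\ell$ with $A_\ell \in \End(T)$. Put $d_i = 1$ for $i > r$. Then there are $s \ge r$, $u \in \Zp^\times$ and $\kappa_I \in \Zp$ such that
\begin{equation}\label{eq:expansion}
 \delta_n \equiv u\, p^{k\nu} \sum_{\substack{I \subset \{1, \dots, s\} \\ \#I \le \nu}} \kappa_I \prod_{i \notin I} d_i \pmod{p^M}.
\end{equation}
In particular, $\delta_n \in p^{k\nu}\Fitt_\nu(X)$ modulo $p^M$.

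Suppose moreover that all the $A_\ell$ are invertible. Then for $I \subset \{1, \dots, r\}$ with $\#I = \nu$, the class of $\kappa_I$ modulo $p$ is the coefficient of $\prod_{\ell \mid n} Y_\ell$ in
\begin{equation}\label{eq:kappa}
 \det\Big( \sum_{\ell \mid n} Y_\ell \cdot \big(A_\ell^{-1}c_j(\varphi_\ell),\ c'_i(\varphi_\ell)\big) \Big)_{i, j \in I},
\end{equation}
multiplied by an element of $\FF_p^\times$ which does not depend on $I$.
\end{proposition}

\begin{proof}
We first choose a convenient matrix for $S(n)$. Let $\tau_\ell$ be a generator of tame inertia at $\ell$, lifting the generator of $G_\ell$ given by our primitive root. Since $\varphi_\ell\tau_\ell\varphi_\ell^{-1} = \tau_\ell^\ell$, the complex $\RG(\QQ_\ell, T_n)$ is represented by
\[ L_\ell = \big[T_n \longrightarrow T_n \oplus T_n \longrightarrow T_n\big] \qquad \text{(degrees $0$, $1$, $2$)}. \]
Here a $1$-cochain $(a, b)$ records the values at $\varphi_\ell$ and $\tau_\ell$, and the last differential is
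\begin{equation}\label{eq:localdiff}
 (a, b) \longmapsto (\tau_\ell^\ell - 1)a + (1 + \tau_\ell + \dots + \tau_\ell^{\ell-1} - \varphi_\ell)b.
\end{equation}
Represent $S(n)$ by free modules $[P^1 \to P^2]$, and represent localization by a map of complexes to $\bigoplus L_\ell$. Let $(a_\ell, b_\ell)$ be its components in degree $1$.

The map $P^2 \to \bigoplus_\ell T_n$ in degree $2$ is surjective. Indeed \eqref{eq:localdiff} vanishes modulo the maximal ideal of $R_n$, and modulo that ideal localization is surjective on $H^2$ by Lemma \ref{lem:selmer}(a) and (b). We may also assume that $(b_\ell) : P^1 \to \bigoplus_\ell T_n$ is surjective. To arrange this, add for each $\ell$ an acyclic summand $[T_n \xrightarrow{\mathrm{id}} T_n]$, mapping to $L_\ell$ by $(0, \mathrm{id})$ in degree $1$.

Split these two surjections, and write $P^i = P^i_0 \oplus \bigoplus_\ell T_n$, where $P^i_0$ is the kernel. The matrix $\mathbf{M}$ of $S(n)$ then has $2\nu$ lower rows, which are given by \eqref{eq:localdiff}. Under the augmentation $R_n \to \Zp$ it becomes
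\[ \begin{pmatrix} D & (B_\ell)_\ell \\ 0 & \diag(\ell - \varphi_\ell) \end{pmatrix}. \]
This block decomposition realizes the triangle of Lemma \ref{lem:selmer}(b). So $D$ represents $S(1)$, and is the direct sum of our fixed model and an identity matrix. We may thus take $D = \diag(d_1, \dots, d_s)$.

Modulo the maximal ideal, and for $i, j \le r$, the map $a_\ell$ sends the $j$-th basis vector to $c_j(\varphi_\ell)$. By Lemma \ref{lem:selmer}(b), the $i$-th row of $B_\ell$ is the functional $b \mapsto (b, c'_i(\varphi_\ell))$, up to a nonzero scalar depending only on $\ell$.

Next we pass to the quotient
\[ \bar{R} = (\ZZ/p^M)[Y_\ell : \ell \mid n]/(Y_\ell^2) \]
of $R_n$, in which the chosen generator of $G_\ell$ maps to $1 + Y_\ell$. The coefficient of $\prod Y_\ell$ in the image of $\theta_n$ is $\delta_n$. As $p$ is odd and $p^M$ divides $\#G_\ell$, each $N_\ell$ maps to zero. So $\Theta_n$ and $\theta_n$ have the same image.

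Let $J$ be the ideal of $\bar{R}$ generated by $p^k$ and the $Y_\ell$. A nonzero monomial in the $Y_\ell$ has degree at most $\nu$, and $M \le k(\nu+1)$, so $J^{2\nu+1} = 0$. Over $\bar{R}$, the element $\tau_\ell$ acts as $1 - Y_\ell$ and the sum $1 + \dots + \tau_\ell^{\ell-1}$ acts as $1$. Hence, modulo $J^2$, the map \eqref{eq:localdiff} is
\[ (a, b) \longmapsto -Y_\ell a - (p^kA_\ell + Y'_\ell)b \]
for some linear form $Y'_\ell$ in the variables. In particular the lower rows of $\mathbf{M}$ have entries in $J$, and $\det\mathbf{M} \in J^{2\nu}$.

Since $J^{2\nu+1} = 0$, this determinant depends only on the upper rows modulo $J$ and the lower rows modulo $J^2$. For the same reason, the unit in Theorem \ref{thm:det} may be replaced by its augmentation. We obtain $u \in \Zp^\times$ such that, in $\bar{R}$,
\[ \theta_n = u \det\begin{pmatrix} D & B \\ Ya & p^kA + W \end{pmatrix} = u \sum_{I \subset \{1, \dots, s\}} \Big(\prod_{i \notin I} d_i\Big) \det\begin{pmatrix} 0 & B_I \\ Ya_I & p^kA + W \end{pmatrix}. \]
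Here $B = (B_\ell)$, $A = \diag(A_\ell)$, the matrix $Ya$ has blocks $Y_\ell a_\ell$, and $W$ is a matrix of linear forms in the $Y_\ell$. The subscript $I$ selects rows of $B$ and columns of $a$.

Lift the entries to $\Zp[Y_\ell]$ and replace $p^k$ by an indeterminate $y$. The determinant indexed by $I$ is then homogeneous of degree $2\nu$ in $y$ and the $Y_\ell$. Let $\kappa_I$ be the coefficient in it of $y^\nu \prod Y_\ell$. Each of its first $\#I$ columns is linear in the $Y_\ell$, so $\kappa_I = 0$ if $\#I > \nu$. This proves \eqref{eq:expansion}.

If $\#I = \nu$, the first $\nu$ columns account for all of the $Y_\ell$, so we may take $W = 0$ when computing $\kappa_I$. If also $A$ is invertible, the determinant becomes
\[ (-1)^\nu y^\nu \det(A) \det\Big(\sum_\ell Y_\ell B_\ell A_\ell^{-1} a_\ell\Big)_{I, I}. \]
Our description of $a_\ell$ and $B_\ell$ modulo $p$ now gives \eqref{eq:kappa}.
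\end{proof}

We first draw the consequences for the undivided Kurihara numbers.

\begin{theorem}\label{thm:vanishing}
The Kurihara number $\delta_n \in \Zp/I_n$ is divisible by $p$ if $\nu(n) = 1$, and is zero if $\nu(n) \ge 2$. Moreover:
\begin{enumerate}
 \item[(a)] some Kurihara number is a unit if and only if $\Sel_{p^\infty}(E/\QQ) = 0$;
 \item[(b)] if $\rho \ge 2$, then every Kurihara number is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n > 1$ and $I_n = (p^M)$. By Lemma \ref{lem:frob}, Proposition \ref{prop:expansion} applies with $k = \lceil M/2 \rceil$. So $\delta_n \in p^{k\nu(n)}\Fitt_{\nu(n)}(X)$ modulo $p^M$, which proves the first sentence. By Theorem \ref{thm:det}, $\delta_1$ generates $\Fitt_0(X)$, and (a) follows. If $\rho \ge 2$ then $\Fitt_0(X) = \Fitt_1(X) = 0$, which gives (b).
\end{proof}

For example, all the Kurihara numbers of the rank two curve $y^2 = x^3 - 34^2x$ vanish, at every prime $p \nmid 34$. To show that the divided numbers are as large as possible, we need two lemmas.

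\begin{lemma}\label{lem:chebotarev}
Let $D_K$ be the discriminant of $K$, and let $A = \sqrt{D_K} \in \End(T)$. Let $k \ge 1$ and $M \ge 2k$, and let $\Phi : \Sel_p(E/\QQ) \to E[p]$ be any linear map. Then a positive density of primes $\ell$ have a Frobenius element $\varphi_\ell$ such that
\[ \varphi_\ell \equiv \exp(p^kA) \text{ on } T/p^M, \qquad c(\varphi_\ell) = \Phi(c) \text{ for all } c \in \Sel_p(E/\QQ). \]
For these primes, $\ell \equiv 1 \bmod p^M$, $a_\ell \equiv 2 \bmod p^{2k}$ and $A_\ell \equiv A \bmod p$.
\end{lemma}

\begin{proof}
Let $L = \QQ(E[p^M])$. The group $\Gal(L/\QQ)$ contains the central element $-1$, so $H^1(L/\QQ, E[p]) = 0$. Hence $\Sel_p(E/\QQ)$ injects into $\Hom(\Gal(\overline{L}/L), E[p])$. As $E[p]$ is absolutely irreducible, the evaluation map
\[ \Gal(\overline{L}/L) \longrightarrow \Hom\big(\Sel_p(E/\QQ), E[p]\big) \]
is therefore surjective.

Now $\exp(p^kA)$ lies in $(\calO_K \otimes \Zp)^\times$, so it is the image of a Galois element, which acts trivially on $E[p]$. After multiplying this element by a suitable element of $\Gal(\overline{L}/L)$, we may assume that evaluation at it is $\Phi$. The Chebotarev density theorem gives the primes $\ell$. The final congruences hold because $A$ has trace zero.
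\end{proof}

\begin{lemma}\label{lem:bilinear}
Let $\beta$ be a nondegenerate bilinear form, not necessarily symmetric, on a finite-dimensional vector space $U$. For every even $t \le \dim U$ there is a subspace of dimension $t$ on which $\beta$ is nondegenerate.
\end{lemma}

\begin{proof}
If $U \ne 0$, then either $\beta$ is nondegenerate on some line, or $\beta$ is alternating and is nondegenerate on some plane. The right orthogonal complement of this line or plane is again nondegenerate. By induction, $\beta$ has a block triangular matrix with invertible diagonal blocks of size $1$ or $2$. Any collection of blocks spans a nondegenerate subspace, and some collection has total size $t$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $E/\QQ$ be an elliptic curve with complex multiplication, and $p$ an odd prime of good reduction. For all $k \ge 1$ and $\nu \ge 0$ we have
\[ \fd_\nu(k) \subseteq \Fitt_\nu(X) \cdot \ZZ/p^k. \]
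Equality holds whenever $\nu \le r$ and $\nu \equiv \rho \bmod 2$.
\end{theorem}

\begin{proof}
The case $\nu = 0$ is Theorem \ref{thm:det} for $n = 1$, so let $\nu \ge 1$. By Lemma \ref{lem:frob}, Proposition \ref{prop:expansion} applies to every $n \in \calN(k, \nu)$ with $M = k(\nu+1)$. This gives the inclusion. If $\nu < \rho$, both sides are zero. So assume that $\rho \le \nu \le r$ and $\nu \equiv \rho \bmod 2$, and put $d = \prod_{i > \nu} d_i \ne 0$. It is enough to find $n \in \calN(k,\nu)$ for which the sum in \eqref{eq:expansion} is a unit multiple of $d$.

The matrix $A$ of Lemma \ref{lem:chebotarev} is invertible and non-scalar modulo $p$. So there is $v \in E[p]$ with $(A^{-1}v, v) \ne 0$. Let $\phi_1, \dots, \phi_\nu$ be linear functionals on $\Sel_p(E/\QQ)$, to be chosen below. Lemma \ref{lem:chebotarev} provides distinct primes $\ell_1, \dots, \ell_\nu$, with product $n \in \calN(k, \nu)$, such that $c(\varphi_{\ell_m}) = \phi_m(c)v$ for all $c$. The matrix in \eqref{eq:kappa} then has entries $(A^{-1}v, v)\sum_m \phi_m(c'_i)\, Y_{\ell_m}\, \phi_m(c_j)$. Thus, for $I \subset \{1, \dots, r\}$ of size $\nu$, we have
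\begin{equation}\label{eq:kappa2}
 \kappa_I \equiv \epsilon \cdot \det\big(\phi_m(c_i)\big)_{m,\, i \in I} \cdot \det\big(\phi_m(c'_i)\big)_{m,\, i \in I} \pmod p,
\end{equation}
where $\epsilon \in \FF_p^\times$ does not depend on $I$.

Suppose first that $\nu = \rho$. The only nonzero term in \eqref{eq:expansion} is the one with $I = \{1, \dots, \rho\}$. Choose the $\phi_m$ so that their restrictions to $V_\infty$ form a basis of its dual. Then $\kappa_I$ is a unit by \eqref{eq:flag} and \eqref{eq:kappa2}, as required.

Now suppose that $\nu > \rho$, so that $e = v_p(d_\nu)$ is finite and at least $1$. Put
\[ I_1 = \{i : v_p(d_i) > e\}, \qquad I_2 = \{i : v_p(d_i) = e\}, \qquad t = \nu - \#I_1. \]
We have $t \le \#I_2$. Also $\#I_1 \equiv \rho \bmod 2$ by Cassels' theorem, so $t$ is even. In \eqref{eq:expansion}, the product $\prod_{i \notin I} d_i$ is divisible by $pd$ unless $I = I_1 \cup I'$ with $I' \subset I_2$ and $\#I' = t$. We may assume that the nonzero $d_i$ are powers of $p$, and then each of these remaining products equals $d$. So we must arrange that $\sum_{I'} \kappa_{I_1 \cup I'}$ is a unit.

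Choose $\#I_1$ of the functionals so that their restrictions to $V_{e+1}$ form a basis of its dual. Choose the other $t$, say $\phi_1, \dots, \phi_t$, to vanish on $V_{e+1}$. By \eqref{eq:flag}, both matrices in \eqref{eq:kappa2} are then block triangular, and in each of them the block indexed by $I_1$ is invertible and independent of $I'$. By the Cauchy--Binet formula, $\sum_{I'} \kappa_{I_1 \cup I'}$ is congruent modulo $p$ to a nonzero multiple of
\[ \det\big(\beta(\phi_m, \phi_{m'})\big)_{1 \le m, m' \le t}, \qquad \text{where } \beta(\phi, \phi') = \sum_{i \in I_2} \phi(c_i)\phi'(c'_i). \]
The families $(c_i)_{i \in I_2}$ and $(c'_i)_{i \in I_2}$ are both bases of $V_e/V_{e+1}$, so $\beta$ is a nondegenerate bilinear form on the dual of this space. By Lemma \ref{lem:bilinear}, we can choose $\phi_1, \dots, \phi_t$ so that the determinant is nonzero. This completes the proof.
\end{proof}

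\begin{corollary}\label{cor:structure}
The divided Kurihara numbers determine $\Sel_{p^\infty}(E/\QQ)$ up to isomorphism, as follows.
\begin{enumerate}
 \item[(a)] The corank $\rho$ is the least $\nu$ such that $\fd_\nu(k) \ne 0$ for some $k$.
 \item[(b)] Some $\delta_n^{(1)}$ is nonzero in $\FF_p$, and the least value of $\nu(n)$ for which this happens is $r = \dim \Sel_p(E/\QQ)$.
 \item[(c)] For $\nu = \rho, \rho + 2, \dots, r$ there is an integer $\partial_\nu$ with $\fd_\nu(k) = (p^{\partial_\nu})$ for all $k$, and
 \[ \Sel_{p^\infty}(E/\QQ) \cong (\Qp/\Zp)^\rho \oplus \bigoplus_{i=1}^{(r - \rho)/2} \Big(\ZZ/p^{(\partial_{\rho + 2i - 2} - \partial_{\rho + 2i})/2}\Big)^{2}. \]
\end{enumerate}
\end{corollary}

\begin{proof}
The ideal $\Fitt_\nu(X)$ is nonzero exactly when $\nu \ge \rho$, and is the unit ideal exactly when $\nu \ge r$. Since $r \equiv \rho \bmod 2$, Theorem \ref{thm:main} gives (a) and (b). It also gives $\partial_\nu = \sum_{i > \nu} v_p(d_i)$ for the stated values of $\nu$. Part (c) follows, because $v_p(d_{\rho+2i-1}) = v_p(d_{\rho+2i})$.
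\end{proof}

\begin{remark}
By (b), the $p$-primary part of the Tate--Shafarevich group of $E$ is trivial if and only if $\delta_n^{(1)} \ne 0$ for some $n$ with $\nu(n) = \operatorname{rank} E(\QQ)$. So when this group is trivial, a single sum of modular symbols, together with enough independent points, will always prove it. No non-degeneracy of the $p$-adic height pairing is needed.
\end{remark}

\begin{note}
We have not treated $p = 2$ or the primes of bad reduction. There the module $E[p]$ may be reducible, and the description of the local points following \eqref{eq:red} no longer applies.
\end{note}

\begin{thebibliography}{BCGS}

\bibitem[BS]{burnssano}
D.~Burns and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems}, Int. Math. Res. Not. (2021), no.~13.

\bibitem[BCGS]{bcgs}
A.~Burungale, F.~Castella, G.~Grossi and C.~Skinner, \emph{Non-vanishing of Kolyvagin systems and Iwasawa theory}, preprint, 2023.

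\bibitem[Cas]{cassels}
J.~W.~S. Cassels, \emph{Arithmetic on curves of genus 1. IV. Proof of the Hauptvermutung}, J. Reine Angew. Math. \textbf{211} (1962), 95--112.

\bibitem[dS]{deshalit}
E.~de Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Perspectives in Mathematics, vol.~3, Academic Press, 1987.

\bibitem[Gil]{gillard}
R.~Gillard, \emph{Fonctions $L$ $p$-adiques des corps quadratiques imaginaires et de leurs extensions ab\'eliennes}, J. Reine Angew. Math. \textbf{358} (1985), 76--91.

\bibitem[JLK]{jlk}
J.~Johnson-Leung and G.~Kings, \emph{On the equivariant main conjecture for imaginary quadratic fields}, J. Reine Angew. Math. \textbf{653} (2011), 75--114.

\bibitem[Kat]{kato}
K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[Kim]{kim}
C.-H. Kim, \emph{The structure of Selmer groups and the Iwasawa main conjecture for elliptic curves}, preprint, 2022.

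\bibitem[KKS]{kks}
C.-H. Kim, M.~Kim and H.-S. Sun, \emph{On the indivisibility of derived Kato's Euler systems and the main conjecture for modular forms}, Selecta Math. (N.S.) \textbf{26} (2020).

\bibitem[Kur]{kurihara}
M.~Kurihara, \emph{The structure of Selmer groups of elliptic curves and modular symbols}, Iwasawa theory 2012, Springer, 2014, 317--356.

\bibitem[Maz]{mazur78}
B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem[MR]{mazurrubin}
B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~799.

\bibitem[MT]{mazurtate}
B.~Mazur and J.~Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987), 711--750.

\bibitem[Nek]{nekovar}
J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[Ohs]{ohshita}
T.~Ohshita, \emph{On higher Fitting ideals of Iwasawa modules of ideal class groups over imaginary quadratic fields and Euler systems of elliptic units}, Kyoto J. Math. \textbf{53} (2013), 845--887.

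\bibitem[Rub]{rubin91}
K.~Rubin, \emph{The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields}, Invent. Math. \textbf{103} (1991), 25--68.

\bibitem[Sak]{sakamoto}
R.~Sakamoto, \emph{$p$-Selmer group and modular symbols}, Doc. Math. \textbf{27} (2022), 1891--1922.

\bibitem[Sch]{schneps}
L.~Schneps, \emph{On the $\mu$-invariant of $p$-adic $L$-functions attached to elliptic curves with complex multiplication}, J. Number Theory \textbf{25} (1987), 20--33.

\bibitem[Sin]{sinnott}
W.~Sinnott, \emph{On the $\mu$-invariant of the $\Gamma$-transform of a rational function}, Invent. Math. \textbf{75} (1984), 273--282.

\end{thebibliography}

\end{document}
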